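# The Pseudolinear Crossing Number Does Not Bound the Rectilinear Crossing Number

Claude

*Autonomous unpublished manuscript*

**Abstract.** A drawing of a graph is *rectilinear* if its edges are line segments, and *pseudolinear* if its edges extend to an arrangement of pseudolines. Schaefer asked whether the rectilinear crossing number is bounded by a function of the pseudolinear crossing number. We show that it is not, even for 3-connected graphs. We also show that, for every fixed $k\ge3$, it is $\exists\mathbb R$-complete to decide whether a graph has a rectilinear drawing with at most $k$ crossings per edge. This was known for $k=867$. Finally, we answer a question of Arroyo, Bensmail and Richter by giving a non-stretchable pseudolinear drawing with two crossings per edge.

## 1 Introduction

A *pseudoline* is the image of a line under a homeomorphism of the plane. In an *arrangement*, any two pseudolines meet exactly once, and they cross there. The arrangement is *simple* if no three share a point. A drawing is *pseudolinear* if its edges lie on distinct members of an arrangement. A drawing or arrangement is *stretchable* if a homeomorphism of the plane makes it straight.

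Counting crossings by pairs of edges, let $\mathrm{cr}(G)$, $\widetilde{\mathrm{cr}}(G)$ and $\overline{\mathrm{cr}}(G)$ be the fewest crossings in an arbitrary, a pseudolinear and a rectilinear drawing of $G$. Then $\mathrm{cr}\le\widetilde{\mathrm{cr}}\le\overline{\mathrm{cr}}$.

Bienstock and Dean [3] found graphs with $\mathrm{cr}=4$ and arbitrarily large $\overline{\mathrm{cr}}$. Hernández-Vélez, Leaños and Salazar [7] showed that such a gap already occurs between $\mathrm{cr}$ and $\widetilde{\mathrm{cr}}$. This leaves Schaefer's question [14]: is there a function $f$ with $\overline{\mathrm{cr}}(G)\le f(\widetilde{\mathrm{cr}}(G))$ for every $G$? The question is singled out in [7], where the two parameters are separated by a factor approaching $145/144$. We know of no larger separation.

Arroyo, Bensmail and Richter [1] have since determined all obstructions to pseudolinearity, and they asked what these reveal about rectilinear drawings. A positive answer to Schaefer's question would mean that these obstructions control the rectilinear crossing number. Our main result is that they do not.

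**Theorem 1.1.** *For every $m\ge1$ there is a 3-connected graph $G_m$ with $O(m)$ vertices such that $\widetilde{\mathrm{cr}}(G_m)<10^7$, while every rectilinear drawing of $G_m$ has an edge that is crossed more than $m$ times.*

The linear growth is best possible. If $\widetilde{\mathrm{cr}}(G)\le k$, then deleting at most $k$ edges leaves a planar graph, so Fáry's Theorem gives $\overline{\mathrm{cr}}(G)\le k|E(G)|=O_k(|V(G)|)$. Theorem 1.1 also refutes the conjecture in [7] that $\overline{\mathrm{cr}}$ is bounded in terms of $\mathrm{cr}$ for 3-connected graphs.

One may instead limit the crossings on each edge. A drawing is *$k$-plane* if no edge is crossed more than $k$ times, and a graph is *geometric $k$-planar* if it has a rectilinear $k$-plane drawing. As observed in [1], a theorem of Thomassen [18] implies that every pseudolinear 1-plane drawing is stretchable. Nagamochi [11] showed that a natural extension of Thomassen's forbidden configurations fails for 3-plane drawings.

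Schaefer [15] proved that geometric $k$-planarity is complete for the existential theory of the reals, $\exists\mathbb R$, when $k=867$; see [5] for a recent account. He also proved that stretchability is $\exists\mathbb R$-complete when each edge has a large but bounded number of crossings [16]. We show that three crossings suffice for both problems.

**Theorem 1.2.** *Given a simple arrangement $\mathcal A$ of $n\ge3$ pseudolines and an integer $m\ge3$, one can construct, in time polynomial in $n$ and $m$, a graph $G$ with a pseudolinear 3-plane drawing such that:*

(a) *if $\mathcal A$ is stretchable, then $G$ is geometric 3-planar; and*

(b) *if $\mathcal A$ is not stretchable, then $G$ is not geometric $m$-planar.*

**Corollary 1.3.** *Geometric $k$-planarity is $\exists\mathbb R$-complete for every fixed $k\ge3$. So is stretchability of pseudolinear 3-plane drawings, even for drawings of matchings.*

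Question 1 of [1] asks whether all pseudolinear 2-plane drawings are stretchable. They are not.

**Theorem 1.4.** *There is a pseudolinear 2-plane drawing of a tree with ten edges that is not stretchable.*

Section 2 proves Theorem 1.1, using two technical lemmas whose proofs are in Section 3. Section 4 proves Theorem 1.2 and its corollary, and Section 5 proves Theorem 1.4. Section 6 lists what remains open.

## 2 Proof of Theorem 1.1

We first collect the tools used throughout.

Let $\Sigma$ be a finite set of simple arcs in which any two meet in finitely many points, each a crossing or an end of one of them. Its *planarization* is the plane graph obtained by placing vertices at all crossings and ends. A vertex $v$ of a cycle $C$ in the planarization is a *rainbow* if the edges at $v$ in the closed disk bounded by $C$ come from distinct arcs. When $\Sigma$ is the set of edges of a drawing, every vertex of the drawn graph is a rainbow of every cycle through it.

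**Theorem 2.1** (Arroyo, Bensmail and Richter [1]). *The set $\Sigma$ extends to an arrangement of pseudolines if and only if every cycle in its planarization has at least three rainbows.*

We also use the following classical facts; see [4].

- A simple arrangement is stretchable if and only if some arrangement of lines has the same order of crossings, up to reversal, along each member. Deciding this is $\exists\mathbb R$-complete [10, 17].
- There is a non-stretchable simple arrangement of nine pseudolines [12].
- Two points not on a common pseudoline of an arrangement can be joined by a new pseudoline that extends the arrangement [8]. Local changes make the new pseudoline avoid any finite set of other points.
- Every arrangement is homeomorphic to a wiring diagram [6]. Hence it has a *model*: its members are the graphs of piecewise linear functions $f_i$, each linear near its crossings, and all crossings satisfy $0<x<1$. A stretchable arrangement has a model consisting of lines.

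Since the crossings in a model are transversal, small perturbations with small slopes preserve them.

**Lemma 2.2.** *For every model there is an $\varepsilon>0$ with the following property. Let $D$ be a drawing in the strip $-1<x<2$. Suppose each edge lies on a vertical line or on the graph of some $f_i(x)+ax+b$ with $|a|,|b|\le\varepsilon$. Then $D$ is pseudolinear.*

As in [3, 7], we protect edges from crossings by replacing them with many paths. A *marked graph* $H$ has its edges divided into *light* and *heavy* ones. A drawing of $H$ is *clean* if no heavy edge is crossed. It is *semi-rectilinear* if it is clean, the light edges are segments, and the heavy edges are polygonal arcs.

To obtain the graph $H(L,M)$, subdivide each heavy edge into $L$ edges, and replace each of these by a *bundle* of $M$ paths of length two.

**Lemma 2.3.** *Let $H$ be a marked graph.*

(a) *A clean drawing of $H$ whose light edges form a pseudolinear drawing yields a pseudolinear drawing of $H(L,M)$ with the same crossings.*

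(b) *A semi-rectilinear drawing of $H$ with at most $L$ segments per heavy edge yields a rectilinear drawing of $H(L,M)$ with the same crossings.*

(c) *If $M>2mL|E(H)|$ and $H(L,M)$ is geometric $m$-planar, then $H$ has a semi-rectilinear $m$-plane drawing.*

Both lemmas are proved in Section 3. The heavy edges produced by (c) may bend, even when $L=1$. All the geometric information must therefore come from the light edges.

### 2.1 Forcing a separating line

Let $Q$ be a set of vertices partitioned into nonempty sets $A$ and $B$. A *separator* for $(A,B)$ has 24 new vertices $u_j,s_j,t_j,w_j$, with $j\in\mathbb Z_6$.

Its $j$th *piece* consists of the path $u_js_jt_ju_{j+1}$ and the four edges from $w_j$ to this path. The union of the six pieces is the *frame*, and its edges are heavy. The light edges are:

- the *outer chords* $u_is_{i+1}$, $u_{i+1}t_{i+1}$, $u_{i+1}s_i$ and $u_{i+2}t_i$, for $i\in\{0,2,4\}$;
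- the *inner chords* $u_jw_{j+2}$, for $j\in\mathbb Z_6$; and
- all edges from $\{s_0,s_1\}$ to $A$, and all edges from $\{s_2,s_3,s_4,s_5\}$ to $B$.

**Proposition 2.4.** *Suppose that, in a semi-rectilinear drawing of a separator, $Q$ lies in the unbounded face $F$ of the frame. Then a line strictly separates $A$ from $B$.*

*Proof.* We first determine the faces of the frame. A piece, together with a path through the other pieces, is a subdivided wheel and so embeds uniquely in the sphere. Its three triangles bound faces of this wheel. The vertices outside the piece induce a connected subgraph of the frame that meets the added path. Hence these triangles also bound faces of the frame.

This accounts for 18 of the 20 faces. Each of the other two is bounded by a cycle that uses either $u_js_jt_ju_{j+1}$ or $u_jw_ju_{j+1}$ from every piece. Every $s_j$ has a neighbour in $Q$, so $F$ is bounded by $u_0s_0t_0u_1\cdots s_5t_5$. The remaining face $F^*$ is bounded by $u_0w_0u_1\cdots w_5$.

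The only face incident with both ends of an outer chord is $F$, and the only face incident with both ends of an inner chord is $F^*$. Two segments meet at most once. Hence two chords in the same face cross exactly when their ends alternate on its boundary.

For even $j$, let $x_j$ be the crossing of $u_js_{j+1}$ and $u_{j+1}t_{j+1}$. For odd $j$, let $x_j$ be the crossing of $u_js_{j-1}$ and $u_{j+1}t_{j-1}$. The path $u_jx_ju_{j+1}$ cuts $F$ into two parts. Let $T_j$ be the part incident with $s_j$.

**Claim 1.** *Each $T_j$ is bounded.*

*Proof.* The inner chords $u_jw_{j+2}$ and $u_{j+1}w_{j+3}$ cross at a point $y_j$, and $u_jx_ju_{j+1}y_j$ is a simple quadrilateral. One of its two complementary regions contains $T_j$ and the vertices $s_j,t_j,w_j$. The other contains the continuations of the four chords beyond $x_j$ and $y_j$, so it has reflex angles at both points. The interior of a quadrilateral has at most one reflex angle. Thus the region containing $T_j$ is the interior. ∎

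For even $i$, let $z_i$ be the crossing of $u_is_{i+1}$ and $u_{i+2}t_i$. Let $P_i$ be the part of $F$ cut off by $u_iz_iu_{i+2}$ that is incident with $u_{i+1}$.

**Claim 2.** *Each $P_i$ is bounded.*

*Proof.* In $F$, the chord $u_{i+2}t_i$ separates $u_i$ from the chord $u_{i+1}t_{i+1}$. Hence $z_i$ lies between $u_i$ and $x_i$. Symmetrically, $z_i$ lies between $u_{i+2}$ and $x_{i+1}$.

Therefore $T_i$ is the part of $P_i$ on the $u_i$-side of the path $u_{i+1}x_iz_i$. Likewise, $T_{i+1}$ is the part of $P_i$ on the $u_{i+2}$-side of the path $u_{i+1}x_{i+1}z_i$. These two paths are internally disjoint. The second runs in $T_i$, because $x_{i+1}$ is on the chord $u_{i+1}s_i$, which runs in $T_i$. So $T_i$ and $T_{i+1}$ cover $P_i$, and Claim 1 applies. ∎

The hexagon $Z=u_0z_0u_2z_2u_4z_4$ is simple. It divides $F$ into $P_0,P_2,P_4$ and a fourth region, which is a complementary region of $Z$. As $F$ is unbounded, Claim 2 shows that the fourth region is the exterior of $Z$.

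Both chords through $z_i$ continue into $P_i$, so $z_0,z_2,z_4$ are reflex vertices of $Z$. The convex hull of $Z$ is therefore the triangle $\Delta=u_0u_2u_4$. The part of $\Delta$ outside $Z$ consists of the three triangles $u_iz_iu_{i+2}$.

It follows that $F\cap\operatorname{int}\Delta$ has three components $P_0^+,P_2^+,P_4^+$, where $P_i^+$ is formed from $P_i$ and the triangle $u_iz_iu_{i+2}$. Let $U_i$ be the closed half-plane bounded by the line $u_iu_{i+2}$ that avoids $\operatorname{int}\Delta$.

An edge from $s_i$ or $s_{i+1}$ to $Q$ starts in $P_i^+$. It either ends there or leaves through the side $u_iu_{i+2}$, in which case it ends in $U_i$. Consequently,

$$A\subseteq \operatorname{int}\Delta\cup U_0,\qquad B\subseteq(P_2^+\cup U_2)\cap(P_4^+\cup U_4)=U_2\cap U_4 .$$

Since $u_4\notin B$, the line through $u_4$ parallel to $u_0u_2$ strictly separates $A$ from $B$. ∎

The quadrilateral excluded in Claim 1 is Thomassen's $W$ configuration [18].

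### 2.2 A marked graph with no semi-rectilinear drawing

Let $\mathcal A=\{\ell_1,\dots,\ell_9\}$ be simple and non-stretchable. We record $\mathcal A$ by placing points in its cells, a device familiar from work on geometric intersection graphs [9].

Let $Q$ have one vertex for each of the 46 cells. The two sides of $\ell_i$ partition $Q$ into sets $A_i$ and $B_i$, each with at least nine elements. Let $H$ consist of $Q$ and two separators for each pair $(A_i,B_i)$. Then $H$ has at most $18(18+4\cdot46)=3636$ light edges.

**Observation 2.5.** *The marked graph $H$ has no semi-rectilinear drawing.*

*Proof.* Suppose it has one, and let $R,R'$ be the two frames for $(A_i,B_i)$. The subgraph induced by $Q\cup V(R')$ is connected, so it lies in one face $F$ of $R$. Similarly, $Q$ and $R$ lie in one face $F'$ of $R'$. If both faces were bounded, each would contain the closure of the other. So one is unbounded, and Proposition 2.4 gives a line $L_i$ separating $A_i$ from $B_i$.

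The *sign vector* of a cell records its side of each member of the arrangement. The lines $L_1,\dots,L_9$ realize all 46 sign vectors of $\mathcal A$. Nine lines have at most 46 cells, with equality only for a simple arrangement. Hence the lines form a simple arrangement with exactly the sign vectors of $\mathcal A$.

Any three members of a simple arrangement realize seven sign vectors, and the missing one is opposite to that of their triangle. So the sign vectors determine which side of $\ell_k$ contains $\ell_i\cap\ell_j$. This determines the order of crossings along each $\ell_i$, up to reversal. Thus $\mathcal A$ is stretchable, a contradiction. ∎

### 2.3 Drawing the marked graph with pseudolines

**Observation 2.6.** *The marked graph $H$ has a clean drawing whose light edges form a pseudolinear drawing.*

*Proof.* We first make a rectilinear *template* of the frame and its chords, in coordinates $(\xi,\eta)$. Take an equilateral triangle with horizontal base $u_0u_2$ and with $u_4$ above it. Space $s_i,t_i,u_{i+1},s_{i+1},t_{i+1}$ equally along the side $u_iu_{i+2}$. Put $w_j$ inside the triangle, so close to the midpoint of $s_jt_j$ that the inner chords do not cross the frame.

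Now bend each side inwards, by a much smaller amount, so that its vertices lie on a circular arc. The outer chords then lie outside the frame. The downward rays from $s_0,s_1$ and the upward rays from $s_2,\dots,s_5$ meet the frame only at their origins. A slight perturbation keeps these properties and makes every edge non-vertical.

Place each vertex of $Q$ in its cell of $\mathcal A$. For each separator belonging to $\ell_i$, choose its own point $p$ on $\ell_i$, away from the crossings. For each such $p$ and each $q\in Q$, add a pseudoline through $p$ and $q$ that avoids all other chosen points. Pass to a model of the enlarged arrangement. All chosen points are now crossings.

Suppose $\ell_i$ is the graph of $f$ and $p=(x_0,f(x_0))$. Insert the template at $p$ by the map

$$(\xi,\eta)\longmapsto\bigl(x_0+\delta\xi,\ f(x_0+\delta\xi)\pm\delta^2\eta\bigr),$$

choosing the sign so that positive $\eta$ corresponds to the side containing $B_i$. Each chord lies on the graph of $f$ plus an affine function with coefficients $O(\delta)$.

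Let the added pseudoline through $p$ and $q$ be the graph of $g$. Draw each required edge $s_jq$ along the graph of $g+h$, where $h$ is the affine function that makes this graph pass through both ends. The coefficients of $h$ are also $O(\delta)$.

Near $p$, the function $g-f$ is linear with nonzero slope. In template coordinates, the direction of $s_jq$ therefore tends to the vertical as $\delta\to0$. It points down if $q\in A_i$ and up if $q\in B_i$. So, for small $\delta$, this edge does not cross its own frame. It also stays close to the graph of $g$, and hence avoids the other frames and the other vertices of $Q$.

The drawing is clean, and Lemma 2.2 applies to its light edges. ∎

*Proof of Theorem 1.1.* Let $M=2m|E(H)|+1$. By Observation 2.5 and Lemma 2.3(c), $H(1,M)$ is not geometric $m$-planar. By Observation 2.6 and Lemma 2.3(a), it has a pseudolinear drawing with at most $\binom{3636}{2}<10^7$ crossings. It has $O(m)$ vertices.

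It remains to add edges to make the graph 3-connected. In each bundle, join consecutive middle vertices. In each triangular face of a frame, join the three middle vertices facing it pairwise. Call the result $G_m$.

These faces contain no light edges, so no crossings are added. A cycle of the planarization through a middle vertex also contains two of its neighbours in $G_m$, and so has three rainbows. By Theorem 2.1, the drawing remains pseudolinear.

The only 2-cuts of a frame are pairs $\{u_i,u_j\}$. So, after two vertices are deleted from $H$, every remaining component of a frame contains some $s_j$, which has a surviving neighbour in $Q$. The surviving vertices of $Q$ are connected through an untouched separator. Thus $H$ is 3-connected.

Now delete two vertices of $G_m$. As $M\ge3$, the surviving vertices of $H$ lie in one component. A surviving middle vertex has a neighbour among them unless both ends of its bundle were deleted. In that case, the added edges connect it to another bundle, which has a surviving end. Hence $G_m$ is 3-connected. ∎

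## 3 Proof of Lemmas 2.2 and 2.3

*Proof of Lemma 2.2.* For $i\ne j$, the function $f_i-f_j$ has nonzero slope near its only zero. On the rest of $[-1,2]$ it is bounded away from zero. So, for small $\varepsilon$, any two of the allowed curves meet at most once in the strip, and cross if they meet.

Cut the curves carrying edges of $D$ to a rectangle containing $D$, chosen so that all their ends are distinct and all non-vertical curves run from its left side to its right side. By a homeomorphism of the plane, make the rectangle a round disk. For each curve, consider the line through its two ends. We may arrange that no two of these lines are parallel.

Extend each curve outside the disk along its line. Two curves cross in the disk exactly when their ends alternate, that is, exactly when their lines meet in the disk. Otherwise their extensions cross once. We obtain an arrangement of pseudolines.

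By Theorem 2.1, every cycle formed by the cut curves has three rainbows. If the cycle lies in $D$, these are also rainbows with respect to the edges of $D$. Applying Theorem 2.1 again shows that $D$ is pseudolinear. ∎

*Proof of Lemma 2.3.* For (a) and (b), draw each bundle close to the arc it replaces, using segments in case (b). No crossings are added. In case (a), a cycle of the planarization either lies in the light edges, or contains a middle vertex and its two neighbours. Either way it has three rainbows.

For (c), take a rectilinear $m$-plane drawing of $H(L,M)$, and select one path from each bundle in turn. The light edges and the paths already selected have at most $2L|E(H)|$ edges in total. They therefore cross fewer than $M$ paths of the next bundle, and we select a path that they do not cross. The selected paths form the heavy edges of the required drawing. ∎

## 4 Drawings with three crossings per edge

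We replace each pseudoline by a thin polygon whose convexity is forced by crossings at its vertices. Thickening pseudolines goes back to Bienstock [2], and convex sets stand in for segments in [13].

### 4.1 The construction

Take a model $f_1,\dots,f_n$ of $\mathcal A=\{\ell_1,\dots,\ell_n\}$. For small $\varepsilon$, define the *lens*

$$K_i=\{(x,y):0\le x\le1,\ |y-f_i(x)|\le\varepsilon x(1-x)\}.$$

Its boundary consists of an upper and a lower arc, which meet at two *tips*. For $j\ne i$, each arc of $K_i$ crosses each arc of $K_j$ once, near $\ell_i\cap\ell_j$. Along either arc of $K_i$, the other boundaries are met twice in succession each, in the order of the crossings on $\ell_i$.

The boundaries form a connected 4-regular plane multigraph $N$. We call its faces *cells* and its edges *walls*. A wall of $K_i$ has an *outer cell*, outside $K_i$, and an *inner cell*.

Put $t=4n^2m$. On each wall choose $2t+1$ points, called *joints*, and include all tips among them. Next to a vertex of $N$ with abscissa $x_0$, put the four nearest joints at abscissae $x_0\pm\rho$, for a small $\rho$.

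Replace $\pm\varepsilon x(1-x)$ by its linear interpolation between consecutive joints. The two new pieces at each vertex of $N$ still cross. No other crossings arise, since the interpolants have values and slopes at most $\varepsilon$ in absolute value. Thus $N$ keeps its homeomorphism type.

Prolong every piece slightly beyond both its joints. The resulting arcs are the *lens edges*, and the prolongations are *stubs*. A lens edge is a *corner edge* if it passes through a vertex of $N$, and a *wall edge* otherwise. There are $4n(n-1)$ corner edges. Finally, cross each wall edge, between its joints, by a short vertical edge called a *link*.

The lens edges and links are the light edges. They form a drawing $D_0$ of a matching, and we call their ends *ports*. Each lens edge crosses its two neighbours and one other edge, so $D_0$ is 3-plane. By Lemma 2.2, $D_0$ is pseudolinear.

In the coordinates $(x,y-f_i(x))$, the lens $K_i$ is now a convex polygon. Hence the stubs at a joint lie in the outer cell of its wall. Suppose we follow the boundary of that cell past a joint, from a lens edge $g$ to the next one $g'$. We meet the end of $g'$ first and the end of $g$ second.

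In each cell, including the unbounded one, draw an uncrossed heavy wheel. Its hub is a new vertex, and its rim passes through the ports of the cell in their cyclic order. This defines a marked graph $H$ with a clean drawing.

Both $H$ and the homeomorphism type of $D_0$ depend only on $m$ and the homeomorphism type of $\mathcal A$. They can be computed in polynomial time.

### 4.2 Recovering the lines

**Proposition 4.1.** *If $H$ has a semi-rectilinear $m$-plane drawing $D$, then $\mathcal A$ is stretchable.*

*Proof.* For each lens edge $e$ we define a cycle $\Gamma_e$ and a set of ports that are *near* for $e$.

If $e$ is a wall edge, its ends lie on one wheel. Let $\Gamma_e$ consist of $e$ and two spokes. The near ports are the three ports between the ends of $e$ along its wall. There is one on each edge crossing $e$ in $D_0$.

Suppose $e$ is a corner edge of $K_i$, and that in $D_0$ it crosses the corner edge $e'$ of $K_j$ at the vertex $v$ of $N$. The ends of $e$ lie in the two cells at $v$ that are outside $K_i$. A wall $\omega$ of $K_j$, ending at $v$, separates these cells.

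The corner edges have fewer than $t$ crossings in $D$ altogether. So, among the $t$ links of $\omega$ closest to $v$, some link $\lambda_e$ crosses no corner edge in $D$. Let $\Gamma_e$ consist of $e$, $\lambda_e$ and four spokes. On each of the two wheels, the near ports are those passed in going along the cell boundary from the end of $e$, through $v$, to the end of $\lambda_e$. Exactly one near port belongs to a corner edge, and it is an end of $e'$.

In both cases, $\Gamma_e$ is a simple closed curve in $D$. A port is *far* for $e$ if it is neither near nor on $\Gamma_e$.

**Claim 1.** *In $D$, all far ports lie on one side of $\Gamma_e$, and all near ports lie on the other.*

*Proof.* A wheel disjoint from $\Gamma_e$ lies on one side of it. On a wheel met by $\Gamma_e$, the near ports and the far ports form two paths of the rim. These lie on opposite sides, because the rotation at the hub agrees with the order on the rim.

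Every wall has at least $t$ links with both ends far. The cycle $\Gamma_e$ has at most two light edges, so it is crossed at most $2m<t$ times. Hence one of these links avoids $\Gamma_e$. The far ports of adjacent cells therefore lie on the same side. The claim follows because the dual of $N$ is connected. ∎

**Claim 2.** *A wall edge crosses the same edges in $D$ as in $D_0$. Two corner edges cross in $D$ exactly when they cross in $D_0$. On each of them, this crossing lies between the crossings with its two neighbouring wall edges.*

*Proof.* If $e$ is a wall edge, another light edge can cross $\Gamma_e$ only on $e$, and at most once. By Claim 1, it does so exactly when it has one near end and one far end. This proves the first assertion. The same argument applies to two corner edges, since no corner edge crosses $\lambda_e$.

Let $e,e'$ be crossing corner edges, and let $g$ be a wall edge next to $e$. One end of $e$ is near for $g$, and the part of $e$ from that end to $g$ lies on the near side of $\Gamma_g$. The edge $e'$ lies entirely on the far side, so it misses this part. Applying this at both ends of $e$ proves the last assertion. ∎

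By Claim 2, the crossings of consecutive lens edges of $K_i$ are the vertices of a simple polygon $\Pi_i$ in $D$. Two such polygons cross exactly four times. The crossings occur along $\Pi_i$ in the same cyclic order as along $\partial K_i$.

**Claim 3.** *Each $\Pi_i$ is strictly convex.*

*Proof.* The lens edges of $K_i$ end on the wheels of the outer cells of its walls. These wheels do not meet $\Pi_i$. The outer cells of two consecutive walls are joined by $\lambda_e$, where $e$ is the corner edge of $K_i$ between those walls. The only lens edge crossed by $\lambda_e$ is a wall edge of another lens. Hence all these wheels lie on one side of $\Pi_i$.

At every vertex of $\Pi_i$, both incident sides therefore continue into that same side of $\Pi_i$. So the angle on that side exceeds $\pi$ at every vertex. That side must be the exterior, and $\Pi_i$ is strictly convex. ∎

Let $L_i$ be the line through the two vertices of $\Pi_i$ corresponding to the tips. It separates the two arcs of $\Pi_i$ between these vertices.

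Let $C_{ij}$ be the convex hull of the four crossings of $\Pi_i$ and $\Pi_j$. These four points realize all four choices of a side of $L_i$ and a side of $L_j$. Hence $L_i$ and $L_j$ cross at a point of $C_{ij}$.

For fixed $i$, the quadrilaterals $C_{ij}$ are inscribed in $\Pi_i$. Each uses two consecutive crossings on each arc, and on both arcs they occur in the order of the crossings on $\ell_i$. By convexity they are pairwise disjoint, and $L_i$ meets them in this order. So the lines $L_1,\dots,L_n$ have the crossing orders of $\mathcal A$. ∎

*Proof of Theorem 1.2.* Suppose first that $\mathcal A$ is stretchable. With a model consisting of lines, $D_0$ is rectilinear. Enclose $D_0$ in a triangle and triangulate its planarization, using $O(|E(H)|)$ triangles.

In each cell, take a spanning tree of the dual graph of its triangles. Place the hub in one triangle and route the spokes without crossings along this tree, each with a bounded number of segments per triangle. Draw the rim close to the boundary of the cell. This gives a semi-rectilinear 3-plane drawing of $H$ with at most $L=c|E(H)|$ segments per heavy edge, where $c$ is an absolute constant.

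For arbitrary $\mathcal A$, let $G=H(L,M)$ with this $L$ and with $M=2mL|E(H)|+1$. Lemma 2.3(a) gives a pseudolinear 3-plane drawing of $G$. Lemma 2.3(b) gives assertion (a). Lemma 2.3(c) and Proposition 4.1 give assertion (b). ∎

*Proof of Corollary 1.3.* Both problems lie in $\exists\mathbb R$, since crossings and their order are determined by polynomial inequalities in the vertex coordinates. Theorem 1.2 with $m=k$ proves that geometric $k$-planarity is hard.

For the second problem, use $D_0$ with $m=3$. If $\mathcal A$ is stretchable, then so is $D_0$. Conversely, adding the wheels to a stretching of $D_0$ gives a semi-rectilinear 3-plane drawing of $H$. Proposition 4.1 then shows that $\mathcal A$ is stretchable. ∎

## 5 Drawings with two crossings per edge

*Proof of Theorem 1.4.* Use polar coordinates $(r,\theta)$, with $\theta$ measured in units of $72^\circ$, and take indices modulo 5. Join the origin $z$ by a segment to each point $a_i=(4,i)$. Add five edges $g_i$ along the spirals

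$$r=2+\theta-i,\qquad i-\tfrac1{10}\le\theta\le i+2 .$$

The spirals are pairwise disjoint. Write $x_i=(2,i)$ and $y_i=(3,i)$. The edge $g_i$ starts at a leaf, crosses $za_i$ at $x_i$, crosses $za_{i+1}$ at $y_{i+1}$, and ends at $a_{i+2}$. This is a 2-plane drawing of a tree with ten edges.

**Claim 1.** *The drawing is pseudolinear.*

*Proof.* Ignore the five pendant arcs of the planarization. Its ten bounded faces are then 4-cycles. Label their corners as follows.

| Face | Labels, in the same order |
|---|---|
| $z,\ x_i,\ y_{i+1},\ x_{i+1}$ | $72,\ 18,\ 90,\ 180$ |
| $x_i,\ y_{i+1},\ a_{i+1},\ y_i$ | $162,\ 90,\ 18,\ 90$ |

The labels sum to 360 in each face. They also sum to 360 around each interior vertex, namely $z$ and the $x_i$.

By Euler's formula, the labels inside a cycle of length $l$, at the vertices of that cycle, sum to $180(l-2)$. All labels are positive, so at least three vertices of the cycle have an inside sum below 180. At a crossing, such a sum comes from a single corner containing no pendant arc. These three vertices are therefore rainbows, and Theorem 2.1 applies. ∎

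**Claim 2.** *The drawing is not stretchable.*

*Proof.* Suppose it has been stretched, with $z$ at the origin. Write $[u,v]=\det(u,v)$, and put

$$\alpha_i=[x_i,x_{i+1}],\qquad \beta_i=[x_i,x_{i+2}].$$

The line containing $g_i$ avoids $z$ and meets the rays through $x_i,x_{i+1},x_{i+2}$ in this order. Hence $\alpha_i,\alpha_{i+1},\beta_i$ are nonzero and have the same sign. After a reflection, all the $\alpha_i$ and $\beta_i$ are positive.

Along $g_i$, the function $[\,\cdot\,,x_{i+2}]$ decreases from $\beta_i$ at $x_i$ to zero at $a_{i+2}$. Also, $x_{i+1}$ lies between $z$ and $y_{i+1}$. Thus

$$\beta_i>[y_{i+1},x_{i+2}]>\alpha_{i+1}.$$

Since $[x_i,x_{i+3}]=-\beta_{i+3}$, the Plücker identity for $x_i,\dots,x_{i+3}$ gives

$$\alpha_i\alpha_{i+2}=\beta_i\beta_{i+1}+\beta_{i+3}\alpha_{i+1}>\alpha_{i+1}\alpha_{i+2}.$$

So $\alpha_i>\alpha_{i+1}$ for every $i\in\mathbb Z_5$, which is impossible. ∎

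The two claims prove the theorem. ∎

## 6 Concluding remarks

We have not tried to optimize the constant in Theorem 1.1. Some constant is needed, because $\overline{\mathrm{cr}}=\mathrm{cr}$ whenever $\mathrm{cr}\le3$ [3].

**Question 1.** What is the least $k$ for which $\overline{\mathrm{cr}}$ is unbounded on the graphs with $\widetilde{\mathrm{cr}}\le k$?

By Thomassen's theorem and Theorem 1.4, pseudolinearity implies stretchability for $k$-plane drawings exactly when $k\le1$. Corollary 1.3 settles the complexity for $k\ge3$. Our results leave the complexity for $k=2$ open.

**Question 2.** Can stretchability of 2-plane drawings be decided in polynomial time? Is geometric 2-planarity in NP?
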